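# Mixed evacuation without submodular function minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiyama recently proved that the mixed evacuation problem is solvable in polynomial time. His proof runs submodular function minimization inside the ellipsoid method. We give a short proof that uses neither submodularity nor a feasibility criterion for dynamic transshipments. The key observation is that, once prices on the terminals are fixed, the best division of the arc capacities between the modes is given by one linear program of polynomial size.

## 1. Introduction

In the mixed evacuation problem, two modes of transportation with different transit times share the arcs of a network. The task is to divide the supplies and the capacities between the modes so that all supplies reach the sinks by a deadline. The deadline is written in binary, so the natural time-expanded linear program has exponential size.

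**Previous results.** Hoppe and Tardos [7] solved the one-mode dynamic transshipment problem in polynomial time, using submodular function minimization. Hanawa, Higashikawa, Kamiyama, Katoh and Takizawa [6] introduced the mixed problem and solved it in polynomial time when the number of sources and sinks is small. Kamiyama [8] removed this restriction.

**Theorem (Kamiyama).** *One can decide in polynomial time whether an instance of the mixed evacuation problem has a feasible assignment, and find one if it does.*

To our knowledge, [8] contains the only previous proof. It describes the feasible assignments by Klinz's criterion, which has one condition for each set of terminals. It linearizes these conditions using the extreme points of a family of dual polyhedra. It then applies the ellipsoid method, finding violated conditions by submodular function minimization.

**What is new.** We give a simpler proof of the full theorem. We search for terminal prices that certify *infeasibility*. Testing a price vector involves only the nested sets obtained by sorting the prices, so no search over subsets is needed. The new step is Lemma 3, which shows that this test, including the choice of capacities, is a small linear program.

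The table compares the two proofs. Here $k$ is the number of terminals and $m$ is the number of arcs.

| Ingredient | Proof in [8] | This proof |
|---|---|---|
| Klinz's feasibility criterion | cited | not used |
| Submodularity of maximum flow values | cited | not used |
| Submodular function minimization | cited | not used |
| Normalized dual polyhedra, their pointedness and extreme points | developed there | not used |
| Ford–Fulkerson formula | cited | proved (Lemma 1) |
| Maximum flows for nested sets | not used | proved (Lemma 2) |
| Linear programming and the ellipsoid method | ellipsoid in dimension $2(k+m)$ | ellipsoid in dimension $k$ |

Like [8], we obtain a weakly polynomial algorithm based on the ellipsoid method.

**Credit.** Lemma 1 is due to Ford and Fulkerson [2, 3], and Lemma 2 goes back to Minieka [10] and Megiddo [9]. Sorting the prices and summing by parts is Edmonds's greedy method [1]. Grötschel, Lovász and Schrijver [4] combined that method with the ellipsoid method to minimize submodular functions, and recovering a solution from the oracle's answers is also their technique [4, 5]. For one mode, Schlöter and Skutella [11] compute transshipments as convex combinations of flows like those in Lemma 2.

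**Tools.** We use the max-flow min-cut theorem with its augmenting-path criterion, linear programming duality, and integrality for totally unimodular systems [3, 12]. We also use the following two textbook facts, both of which are used in [8] as well. *Size* means binary encoding length.

**(LP)** An optimal vertex of a rational linear program over a nonempty polytope can be found in polynomial time. The size of every vertex is polynomial in the size of the constraints [12].

**(E)** Consider a finite system of rational linear inequalities in $k$ variables, each of size at most a given $\varphi$. Suppose an oracle, given a rational point, either confirms that it is a solution or returns a violated inequality of the system. Then a deterministic algorithm using this oracle decides solvability in time polynomial in $k$ and $\varphi$ [5, Theorem 6.4.9].

## 2. The problem

We use the model of [8]. The input, of size $L$, consists of:

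- a digraph $D=(V,A)$ with disjoint sets $S$ of sources and $T$ of sinks, where no arc enters a source or leaves a sink;
- arc capacities $c\in\mathbb Z_{\ge0}^A$, supplies $b\in\mathbb Z_{\ge0}^S$ and sink bounds $u\in\mathbb Z_{\le0}^T$;
- for each mode $i\in\{1,2\}$, transit times $\tau_i\in\mathbb Z_{\ge0}^A$ and a coefficient $q_i\in\mathbb Z_{\ge0}$;
- a deadline $\Theta\in\mathbb Z_{\ge0}$.

The vertices in $R=S\cup T$ are the *terminals*. We may assume $k=|R|\ge1$. We write $d(X)=\sum_{v\in X}d(v)$.

A *split* is a pair $w_1,w_2\in\mathbb R_{\ge0}^A$ with $w_1+w_2\le c$. For $f:A\times\{0,\dots,\Theta\}\to\mathbb R_{\ge0}$, let

$$
\partial_i f(v,\theta)=\sum_{a\text{ leaving }v}\ \sum_{t=0}^{\theta}f(a,t)\;-\sum_{a\text{ entering }v}\ \sum_{t=0}^{\theta-\tau_i(a)}f(a,t).
$$

Call $f$ an *$(i,w_i)$-flow* if

- $f(a,\theta)\le q_iw_i(a)$ always, and $f(a,\theta)=0$ for $\theta>\Theta-\tau_i(a)$;
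- $\partial_if(v,\theta)\le0$ for all $v\notin R$ and all $\theta$, with equality at $\theta=\Theta$.

A *feasible assignment* $(d_1,d_2,w_1,w_2)$ consists of a split and two vectors $d_1,d_2\in\mathbb R^R$, nonnegative on $S$ and nonpositive on $T$, with two properties. First, $d_1+d_2$ lies in

$$
Q=\{x\in\mathbb R^R:\ x=b\text{ on }S,\ \ x\ge u\text{ on }T\}.
$$

Second, for each $i$ there is an $(i,w_i)$-flow $f_i$ such that, for all $s\in S$, $t\in T$ and $\theta$,

$$
\partial_if_i(s,\theta)\le d_i(s)=\partial_if_i(s,\Theta),\qquad \partial_if_i(t,\theta)\ge d_i(t).
$$

**Reformulation.** The *balance* of an $(i,w_i)$-flow $f$ is the vector $(\partial_if(v,\Theta))_{v\in R}$. A *plan* is a tuple $(d_1,d_2,w_1,w_2)$ in which $(w_1,w_2)$ is a split and each $d_i$ is the balance of an $(i,w_i)$-flow. Its *total* is $d_1+d_2$. Let $P$ be the set of all totals. The constraints on $(w_1,w_2,f_1,f_2)$ are linear, so both the set of plans and $P$ are convex.

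At a source, $\partial_if(v,\theta)$ is nonnegative and nondecreasing in $\theta$. At a sink, it is nonpositive and nonincreasing. Hence a plan with total in $Q$ is a feasible assignment. Conversely, take a feasible assignment and replace each $d_i$ by the balance of $f_i$. This keeps the source entries and can only raise the sink entries, so it gives a plan with total in $Q$. Therefore

$$
\text{a feasible assignment exists}\iff P\cap Q\neq\emptyset. \tag{1}
$$

## 3. Two classical facts about one mode

Fix $i$ and $w_i$. For $X\subseteq R$, let $o_{i,w_i}(X)$ be the maximum of $d(X)$ over all balances $d$ of $(i,w_i)$-flows.

A *static flow* in a network is a nonnegative function on the arcs that is conserved at every nonterminal node. For a static flow $\xi$ in $D$, define the linear function

$$
g_{i,X}(\xi)=(\Theta+1)\cdot(\text{net outflow of }\xi\text{ from }X)-\tau_i\cdot\xi .
$$

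The next two proofs use the time-expanded network $N$, which the algorithm never builds. Its nodes are the pairs $(v,\theta)$ with $v\in V$ and $0\le\theta\le\Theta$, where all copies of a terminal $v$ are merged into one node $v$. It has two kinds of arcs:

- for $a=(v,v')\in A$ and $0\le\theta\le\Theta-\tau_i(a)$, an arc $(v,\theta)\to(v',\theta+\tau_i(a))$ of capacity $q_iw_i(a)$;
- for $v\notin R$ and $0\le\theta<\Theta$, a waiting arc $(v,\theta)\to(v,\theta+1)$ of infinite capacity.

Putting $-\partial_if(v,\theta)$ on the waiting arcs identifies the $(i,w_i)$-flows with the static flows in $N$ that obey the capacities. The balance $d$ becomes the vector of net outflows at the terminals. In particular, $d(R)=0$.

**Lemma 1.** *For every $X\subseteq R$,*

$$
o_{i,w_i}(X)=\max\{g_{i,X}(\xi):\ \xi\text{ is a static flow in }D,\ \xi\le q_iw_i\}.
$$

*Proof.* By max-flow min-cut, $o_{i,w_i}(X)$ is the least capacity leaving a node set of $N$ that contains $X$ and no other terminal. This capacity is finite exactly when no waiting arc leaves the set. Such sets are those of the form $\{(v,\theta):\theta\ge\pi(v)\}$, where $\pi:V\to\{0,\dots,\Theta+1\}$ equals $0$ on $X$ and $\Theta+1$ on $R\setminus X$. The copy of $a=(v,v')$ at time $\theta$ leaves the set exactly when $\pi(v)\le\theta<\pi(v')-\tau_i(a)$. Hence

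$$
o_{i,w_i}(X)=\min_\pi\sum_{a=(v,v')}q_iw_i(a)\max\{0,\ \pi(v')-\pi(v)-\tau_i(a)\}.
$$

Now let $\pi$ take arbitrary real values outside $R$. Every static flow satisfies $g_{i,X}(\xi)=\sum_{a=(v,v')}\xi(a)\,(\pi(v')-\pi(v)-\tau_i(a))$. So the relaxed minimization is the dual of the linear program in the lemma, with the free values of $\pi$ as multipliers of the conservation equations.

Relaxing does not change the minimum. The dual has an integral optimal solution by total unimodularity, and truncating $\pi$ to $[0,\Theta+1]$ increases no term because $\tau_i\ge0$. ∎

**Lemma 2.** *Order the terminals arbitrarily as $v_1,\dots,v_k$, and let $X_j=\{v_1,\dots,v_j\}$. Some $(i,w_i)$-flow has a balance $d$ with $d(X_j)=o_{i,w_i}(X_j)$ for all $j=0,\dots,k$.*

*Proof.* Choose an $(i,w_i)$-flow that maximizes $\sum_jd(X_j)$. If $d(X_j)<o_{i,w_i}(X_j)$ for some $j$, then $N$ has an augmenting path from some $v_p$ to some $v_r$ with $p\le j<r$. Augmenting by a small $\varepsilon>0$ raises $d(v_p)$ by $\varepsilon$, lowers $d(v_r)$ by $\varepsilon$, and changes no other entry of $d$. The sum grows by $(r-p)\varepsilon$, a contradiction. ∎

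## 4. Proof of the theorem

**Lemma 3.** *Given $y\in\mathbb Q^R$, one can find a plan whose total maximizes $y\cdot x$ over $x\in P$, in time polynomial in $L$ and the size of $y$. The size of this plan is bounded by a polynomial in $L$ alone.*

*Proof.* Sort the terminals so that $y(v_1)\ge\dots\ge y(v_k)$. Put $X_j=\{v_1,\dots,v_j\}$, and put $\lambda_j=y(v_j)-y(v_{j+1})\ge0$ for $1\le j<k$. Since $d_i(R)=0$, summation by parts gives, for every plan,

$$
y\cdot(d_1+d_2)=\sum_{i=1}^2\sum_{j=1}^{k-1}\lambda_j\,d_i(X_j)\ \le\ \sum_{i=1}^2\sum_{j=1}^{k-1}\lambda_j\,o_{i,w_i}(X_j). \tag{2}
$$

By Lemma 2, every split extends to a plan that attains equality in (2), namely the plan with

$$
d_i(v_j)=o_{i,w_i}(X_j)-o_{i,w_i}(X_{j-1})\qquad(1\le j\le k). \tag{3}
$$

It remains to maximize the right side of (2) over all splits. By Lemma 1, and because $\lambda_j\ge0$, this is the following linear program in the variables $w_i$ and $\xi_{ij}$:

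$$
\begin{aligned}
\text{maximize}\quad&\sum_{i=1}^2\sum_{j=1}^{k-1}\lambda_j\,g_{i,X_j}(\xi_{ij})\\
\text{subject to}\quad&w_1,w_2\ge0,\quad w_1+w_2\le c,\\
&\xi_{ij}\text{ is a static flow in }D,\quad \xi_{ij}\le q_iw_i\qquad(i=1,2;\ 1\le j<k).
\end{aligned}\tag{4}
$$

It has $2k|A|$ variables, and its feasible region is a nonempty polytope. Find an optimal vertex by (LP). For the split at this vertex, evaluate (3) by solving the linear programs of Lemma 1.

The constraints of (4) do not depend on $y$. So by (LP), the split has size polynomial in $L$. The same then holds for the linear programs of Lemma 1, for their optimal values, and for the vectors (3). ∎

*Proof of the theorem.* Let $G\subseteq P$ be the set of totals returned by Lemma 3 as $y$ ranges over $\mathbb Q^R$. Its members have size polynomial in $L$, so $G$ is finite. Moreover $P=\operatorname{conv}G$. Indeed, $P$ is convex, and a point of $P$ outside $\operatorname{conv}G$ could be strictly separated from $G$ by a rational $y$, contrary to Lemma 3.

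Let $\beta\in\mathbb R^R$ equal $b$ on $S$ and $u$ on $T$. For $F\subseteq G$, consider the following system in the unknown $y\in\mathbb R^R$:

$$
\Sigma(F):\qquad y(t)\ge0\quad(t\in T),\qquad\quad y\cdot x\le y\cdot\beta-1\quad(x\in F).
$$

The infimum of $y\cdot x$ over $x\in Q$ is $y\cdot\beta$ if $y\ge0$ on $T$, and is $-\infty$ otherwise. A polytope is disjoint from the closed convex set $Q$ exactly when some linear function separates them with a positive gap. Scaling that gap to $1$ gives

$$
\Sigma(F)\text{ is unsolvable}\iff(\operatorname{conv}F)\cap Q\ne\emptyset. \tag{5}
$$

*Deciding feasibility.* By (1) and (5), a feasible assignment exists exactly when $\Sigma(G)$ is unsolvable. Each inequality of $\Sigma(G)$ has size polynomial in $L$. To test a rational $y$, first check its signs on $T$. Then use Lemma 3 to find $x\in G$ maximizing $y\cdot x$. Either the inequality for this $x$ is violated, or the inequalities for all members of $G$ hold. Thus (E) decides the solvability of $\Sigma(G)$ in polynomial time.

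*Finding an assignment.* Suppose $\Sigma(G)$ is unsolvable. Let $F$ consist of the polynomially many totals computed during the run. Every oracle answer in the run is also a correct answer for $\Sigma(F)$, so the same run shows that $\Sigma(F)$ is unsolvable. By (5), some convex combination of $F$ lies in $Q$, and (LP) finds its coefficients. The same combination of the corresponding plans is a plan with total in $Q$, and hence a feasible assignment. ∎

**Remark.** The proof never uses that there are exactly two modes. Letting $i$ range over more modes, with $\sum_iw_i\le c$ and total $\sum_id_i$, proves the theorem when the number of modes is part of the input. The ellipsoid method still runs in dimension $k$.
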